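\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,a4wide,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\logeta}{\mathrm H}
\newcommand{\del}{\partial}
\let\eps\varepsilon
\let\thet\vartheta
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}

\newtheorem{Thm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
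\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\begin{document}

\title[Nu-invariants by separation of variables]
{Nu-Invariants of Extra-Twisted Connected Sums\\ by Separation of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goette, Nordstr\"om and Zagier expressed the extended nu-invariant of an
extra-twisted connected sum $G_2$-manifold through fixpoint data and the
Dedekind eta function, and then through Dedekind sums. We give a short proof of
both formulas. It needs no collapsing of circles, no variation formula for
eta-invariants and no eta forms. We separate variables in the heat trace of
each half, and the series for the logarithm of the Dedekind eta function
appears term by term.
\end{abstract}

\maketitle

The extended nu-invariant of a closed $7$-manifold $M$ with holonomy $G_2$ is
the integer
\[
  \bar\nu(M)=3\eta(B)-24\eta(D)
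\]
formed from the eta-invariants of the odd signature operator $B$ and the spin
Dirac operator~$D$. Crowley, Goette and Nordstr\"om~\cite{CGN} introduced it to
tell apart components of the moduli space of $G_2$-metrics. For an
extra-twisted connected sum, they reduced it to explicit gluing terms and one
contribution from each half. Goette, Nordstr\"om and Zagier~\cite{GNZ}
determined these contributions, and so found $G_2$-manifolds that are not
$G_2$-nullbordant. In this note we prove their formulas, in the same
generality, by a direct heat kernel computation.

\subsection*{Extra-twisted connected sums}
Write $S^1_a=\R/a\Z$. Let $V_\pm$ be asymptotically cylindrical Calabi-Yau
threefolds with ends $(0,\infty)\times S^1_{\zeta_\pm}\times\Sigma_\pm$, where
$\Sigma_\pm$ are K3 surfaces. Let
$\Gamma_\pm=\langle\gamma_\pm\rangle\cong\Z/k_\pm$ act on $V_\pm$ by Calabi-Yau
automorphisms. On the end, $\gamma_\pm$ only moves the \emph{interior} circle
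$S^1_{\zeta_\pm}$, by $u_\pm\mapsto u_\pm+\eps_\pm\zeta_\pm/k_\pm$ with
$\eps_\pm$ prime to $k_\pm$. It acts on an \emph{exterior} circle
$S^1_{\xi_\pm}$ by $v_\pm\mapsto v_\pm+\xi_\pm/k_\pm$. An extra-twisted
connected sum $M$ is glued from the halves
$M_\pm=(V_\pm\times S^1_{\xi_\pm})/\Gamma_\pm$, using a hyper-K\"ahler rotation
of the K3 surfaces and an isometry of the tori
$(S^1_{\zeta_\pm}\times S^1_{\xi_\pm})/\Gamma_\pm$; see~\cite{CGN,GNZ}. The
isometry identifies
\begin{equation}\label{eq:angle}
  \del_{v_-}=\cos\thet\,\del_{v_+}+\sin\thet\,\del_{u_+}\;,\qquad
  \del_{u_-}=\sin\thet\,\del_{v_+}-\cos\thet\,\del_{u_+}\;,
\end{equation}
where $\thet\in(0,\pi)$ is the \emph{gluing angle}. With
$\mu_\pm=\xi_\pm\del_{v_\pm}$ and $\lambda_\pm=\zeta_\pm\del_{u_\pm}$, the
integral \emph{gluing matrix}
$\bigl(\begin{smallmatrix}r_+&p\\q&-r_-\end{smallmatrix}\bigr)$ is defined by
\begin{equation}\label{eq:matrix}
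  k_+\mu_-=r_+\mu_++q\lambda_+\;,\qquad k_+\lambda_-=p\mu_+-r_-\lambda_+\;.
\end{equation}
The convention $\thet\in(0,\pi)$ is equivalent to $q>0$. We put
$\rho=\pi-2\thet$ and $\kappa_\pm=\xi_\pm/\zeta_\pm$, and choose integers
$\eps_\pm^*$ with $\eps_\pm\eps_\pm^*\equiv1\pmod{k_\pm}$.

\subsection*{The two formulas}
The fixpoints of $\Gamma=\Gamma_\pm$ on $V=V_\pm$ enter through
\begin{equation}\label{eq:Dgamma}
  D_\gamma(V)=\frac3k\sum_{j=1}^{k-1}\cot\frac{\pi j}k\sum_Q
  \frac{\cos\frac{\alpha_1}2\cos\frac{\alpha_2}2\cos\frac{\alpha_3}2-1}
       {\sin\frac{\alpha_1}2\sin\frac{\alpha_2}2\sin\frac{\alpha_3}2}\;.
\end{equation}
Here $Q$ runs over the isolated fixpoints of $\gamma^j$, and $e^{i\alpha_n}$
are the eigenvalues of $\gamma^j$ on $T_QV$, with
$\alpha_1+\alpha_2+\alpha_3\in4\pi\Z$. The logarithm of the Dedekind eta
function is
\begin{equation}\label{eq:H}
  \logeta(\tau)=\frac{\pi i\tau}{12}-\sum_{n,b\ge1}\frac{e^{2\pi inb\tau}}b
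  \qquad\text{for }\Im\tau>0\;.
\end{equation}
The numbers $\bar\nu(M_\pm)$ and the integer $m_\rho(L;N_+,N_-)$ are recalled
in Section~\ref{sec:gluing}.

\begin{Thm}[Goette, Nordstr\"om, Zagier]\label{Thm:A}
Every extra-twisted connected sum $M$ satisfies
\begin{subequations}
\begin{align}
  \bar\nu(M)&=\bar\nu(M_+)+\bar\nu(M_-)-72\frac\rho\pi+3m_\rho(L;N_+,N_-)\;,
  \label{eq:A1}\\
  \bar\nu(M_\pm)&=D_{\gamma_\pm}(V_\pm)-\frac{288}\pi\Im\logeta(\tau_\pm)
  -24\frac{\eps_\pm^*}{k_\pm}\;,\qquad
  \tau_\pm=\frac{i\kappa_\pm^{-1}-\eps_\pm^*}{k_\pm}\;.\label{eq:A2}
\end{align}
\end{subequations}
\end{Thm}

Let $s(d,q)=\sum_{j=1}^{q-1}(\!(j/q)\!)\,(\!(jd/q)\!)$ be the Dedekind sum,
where $(\!(y)\!)=y-\lfloor y\rfloor-\frac12$ for $y\notin\Z$ and $(\!(y)\!)=0$
for $y\in\Z$.

\begin{Thm}[Goette, Nordstr\"om, Zagier]\label{Thm:B}
The number $A=(r_+-\eps_+^*q)/k_+$ is an integer, its class modulo $q$ is
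independent of the choice of $\eps_+^*$, and
\[
  \bar\nu(M)=D_{\gamma_+}(V_+)+D_{\gamma_-}(V_-)+3m_\rho(L;N_+,N_-)
  +24\Bigl(12\,s(A,q)-\frac{r_-}{k_-q}-\frac{r_+}{k_+q}\Bigr)\;.
\]
\end{Thm}

\subsection*{Approaching the computation}
Equation~\eqref{eq:A1} is the gluing formula of~\cite{CGN}, so the task is to
prove~\eqref{eq:A2}. Each half is locally a product with a circle, but its
Atiyah-Patodi-Singer (APS) boundary condition couples the two factors. The
proof in~\cite{GNZ} therefore collapses the exterior circle. It establishes an
adiabatic limit theorem over orbifolds with boundary, and returns to the
original metric by the variation formula of Dai and Freed~\cite{DF} after
excluding spectral flow. The resulting eta forms are reduced to those of a
family of tori and then integrated.

We keep the circle fixed and observe that the boundary contributes nothing.
Sections that are constant along the circle have symmetric spectrum. On their
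orthogonal complement there is a spectral gap, so only those times matter at
which heat has not yet crossed the long product collar. Within the collar, the
sign of the boundary operator is a spectral symmetry. What remains of the heat
trace splits as a product. This expresses each eta-invariant through fixpoint
terms and the eta integrands of the two circles (Proposition~\ref{prop:main}),
and one elementary integral gives the series~\eqref{eq:H}.

The tools are classical. Douglas and Wojciechowski~\cite{DW} showed that a long
collar does not contribute to the eta-invariant, and M\"uller~\cite{Mu}
compared APS eta-invariants with those of manifolds with cylindrical ends. The
gap lets us prove what we need directly, by finite propagation speed
\cite{Ch,CGT}. The commutator argument in Proposition~\ref{prop:main} comes
from Melrose's proof~\cite{Me} of the APS index theorem, and
equation~\eqref{eq:U} is a finite time form of Donnelly's equivariant
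version~\cite{Do}. The symmetry of the constant modes, the cancellation along
fixed curves, and the idea of deducing Theorem~\ref{Thm:B} from the modularity
of $\logeta$ are taken from~\cite{GNZ}; we include proofs of all three.

\subsection*{Scope}
Like~\cite{GNZ}, we start from the construction of $M$ and the gluing formula
of~\cite{CGN}. Beyond these and the basic theory of Dirac operators, we quote
the local equivariant index theorem on closed manifolds and, for
Theorem~\ref{Thm:B} only, Dedekind's transformation law. No result proved
in~\cite{GNZ} is used in the proofs.

\subsection*{Organisation}
Section~\ref{sec:setup} describes the operators. Theorem~\ref{Thm:A} is proved
in Section~\ref{sec:half} and Theorem~\ref{Thm:B} in Section~\ref{sec:torus}.
Section~\ref{sec:proofs} supplies the proofs of two analytic lemmas.

\section{The halves and their Dirac operators}\label{sec:setup}

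We recall the set-up of~\cite{CGN}, with the truncations chosen as
in~\cite[\S\S2.1--2.2]{GNZ}. Both halves are treated alike, so we drop the index
$\pm$.

\subsection{The product structure}
Let $x$ be the coordinate along the end $(0,\infty)\times Y$ of $V$, where
$Y=S^1_\zeta\times\Sigma$, extended so that $x\le0$ off the end. The function
$x+iu$ is holomorphic for the limiting complex structure. The $G_2$-structure
$dv\wedge\omega+\Re\Omega$ orients the half by $dv\wedge\omega^3$.

For large $\ell$, let $g_\ell$ be a $\Gamma$-invariant metric on $V$ that is
the Calabi-Yau metric for $x\le\ell-1$ and the product metric for $x\ge\ell$,
and whose distance from the Calabi-Yau metric in each $C^n$-norm is
exponentially small in $\ell$. Put
\[
  V_\ell=\{x\le2\ell\}\subset(V,g_\ell)\;,\qquad
  W_\ell=(V_\ell\times S^1_\xi)/\Gamma\;,\qquad X=\del W_\ell\;.
\]
We call $\{\ell\le x\le2\ell\}$ the \emph{collar}.

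The $SU(3)$-structure lifts the action of $\Gamma$ to the complex spinor bundle
$S=S^+\oplus S^-$ of $V$. Over the end, $S$ is pulled back from $\Sigma$, and
$\Gamma$ acts only by translating $u$. Let $E=S\otimes F$, where $F=\C$ in the
case of the spin Dirac operator $D$ and $F=S$ in the case of the odd signature
operator $B$. Let $\beta=\pm1$ on $E^\pm=S^\pm\otimes F$. Either operator on
$W_\ell$ acts on the $\Gamma$-invariant sections of $E$ over
$V_\ell\times S^1_\xi$ as
\begin{equation}\label{eq:product}
  \cD=D_V-i\beta\del_v\;,\qquad\text{with}\qquad \beta D_V=-D_V\beta\;.
\end{equation}
Here $D_V$ is the Dirac operator of $E\to V$, and $c_v=-i\beta$ is Clifford
multiplication by $\del_v$. The sign is the one for which the index theorem
of~\cite{APS} has its usual form, as in~\cite{CGN}.

In the spin case, \cite{CGN} adds an endomorphism $Z$ to the geometric operator
$D'$, in order to make a certain unit spinor $\psi$ harmonic. This spinor is
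pulled back from a $\Gamma$-invariant one on $V$, and $\nabla\psi$ is
exponentially small and supported in $\{\ell-1\le x\le\ell\}$. Split
$D'\psi=2\psi_1+\psi_2$, with $\psi_1$ in the pointwise span of $\psi$ and
$c_v\psi$ and $\psi_2$ orthogonal to it. Then the correction can be written as
\[
  Z=Z_0+c_vZ_0c_v\;,\qquad
  Z_0=-\langle\,\cdot\,,\psi\rangle(\psi_1+\psi_2)
      -\langle\,\cdot\,,\psi_1+\psi_2\rangle\psi\;.
\]
So $Z$ is self-adjoint, $\Gamma$-invariant, independent of $v$, bounded
uniformly in $\ell$, supported in $\{\ell-1\le x\le\ell\}$, and it anticommutes
with $c_v$. We absorb it into $D_V$, and~\eqref{eq:product} remains true.

Let $c_x$ be Clifford multiplication by $\del_x$. For $x\ge\ell$ we have
\begin{equation}\label{eq:collar}
  D_V=c_x(\del_x-K)\;,\qquad \cD=c_x(\del_x-\cK)\;,\qquad
  \cK=K-ic_x\beta\del_v\;.
\end{equation}
The self-adjoint operators $K$ and $\cK$ anticommute with $c_x$. Moreover, $K$
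commutes with $\beta$, and $\cK^2=K^2-\del_v^2$. The restriction $K^+$ of $K$
to $E^+$ is the twisted Dirac operator of $Y$. As in~\eqref{eq:product},
\begin{equation}\label{eq:K}
  K^+=D_\Sigma-i\beta_\Sigma\del_u\;,
\end{equation}
where $D_\Sigma$ is the Dirac operator of $\Sigma$ twisted by $F|_\Sigma$, with
grading $\beta_\Sigma$. Let $\iota$ be its index. Since $S|_\Sigma$ is two
copies of the spinor bundle of $\Sigma$, the two cases give
\begin{equation}\label{eq:iota}
  \iota^D=\hat A[\Sigma]=2\;,\qquad \iota^B=2\sign(\Sigma)=-32\;,\qquad
  3\iota^B-24\iota^D=-144\;.
\end{equation}

\subsection{The gluing formula}\label{sec:gluing}
Each case comes with a Lagrangian subspace $L_\cD\subset\ker\cK$, namely
\[
  L_D=\operatorname{span}\{\psi|_X,c_v\psi|_X\}\qquad\text{and}\qquad
  L_B=\operatorname{im}\bigl(H^\bullet(W_\ell)\to H^\bullet(X)\bigr)\;.
\]
For $L_B$, the boundary value of an even form $\phi$ is identified with the
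pullback of $\phi+*\phi$ to $X$, so that $\ker\cK=H^\bullet(X)$. The domain of
$\cD$ consists of the $H^1$-sections whose boundary values are orthogonal to
$L_\cD$ and to the positive eigenspaces of $\cK$. On this domain $\cD$ is
self-adjoint with discrete spectrum, and $\eta(\cD;L_\cD)$ is the value at
$z=0$ of the continuation of $\sum_{\lambda\ne0}\sign(\lambda)|\lambda|^{-z}$;
see~\cite[\S\S2--3]{KL}. By definition, the half contributes
\begin{equation}\label{eq:nuhalf}
  \bar\nu(M_\pm)=\lim_{\ell\to\infty}\bigl(3\eta(B;L_B)-24\eta(D;L_D)\bigr)\;.
\end{equation}

Let $N_\pm$ be the image of $H^2(V_\pm)$ in the K3 lattice $L$. The product of
the reflections in $N_+$ and $N_-$ preserves a splitting of $L\otimes\R$ into a
positive and a negative part. Let
$\alpha^-_1,\dots,\alpha^-_{19}\in(-\pi,\pi]$ be the arguments of its
eigenvalues on the negative part, and set
\[
  m_\rho(L;N_+,N_-)=\sign\rho\,\Bigl(
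  \#\bigl\{j\bigm|\alpha_j^-\in\{\pi-|\rho|,\pi\}\bigr\}-1
  +2\,\#\bigl\{j\bigm|\alpha_j^-\in(\pi-|\rho|,\pi)\bigr\}\Bigr)\;.
\]

\begin{thm}[{\cite[Theorem~1]{CGN}}]\label{thm:gluing}
With these definitions, \eqref{eq:A1} holds for every extra-twisted connected
sum.
\end{thm}

\section{Computing the contribution of one half}\label{sec:half}

We first introduce the circle and fixpoint terms in which the answer is
expressed. We then compute the heat trace and integrate it. Group elements act
on sections by $(g\phi)(y)=g\phi(g^{-1}y)$.

\subsection{The eta integrand of a circle}
On $S^1_a$, compose $-i\del\,e^{t\del^2}$ with the rotation by $ja/k$. The
trace of this operator is
\begin{equation}\label{eq:theta}
  \theta_{a,j}(t)
  =\sum_{n\in\Z}\frac{2\pi n}a\,e^{-2\pi inj/k}\,e^{-t(2\pi n/a)^2}
  =-\frac{ia}{4\sqrt\pi\,t^{3/2}}\sum_{z\in a(j/k+\Z)}z\,e^{-z^2/4t}\;,
\end{equation}
by Poisson summation. It vanishes if $k\mid j$, and it is exponentially small
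both as $t\to0$ and as $t\to\infty$. For $k\nmid j$, integrating the second
series gives
\begin{equation}\label{eq:etacircle}
  \eta_{a,j}(t):=\int_0^t\theta_{a,j}(t')\,\frac{dt'}{\sqrt{\pi t'}}
  =-\frac{ik}\pi\sum_{b\equiv j\ (k)}\frac{e^{-(ab/k)^2/4t}}b\;,\qquad
  \eta_{a,j}(\infty)=-i\cot\frac{\pi j}k\;.
\end{equation}
For the limit, order the series by $|b|$. It is then alternating with
decreasing terms, so it converges uniformly in $t$, and its termwise limit is
the partial fraction expansion of the cotangent.

\subsection{The fixpoint contributions}
Let $0<j<k$. The fixpoint set of $\gamma^j$ is a compact complex submanifold of
$\{x\le0\}\subset V$. Because $\gamma^j\ne\mathrm{id}$ preserves $\Omega$, each
component $Q$ is a point or a curve. Let $y_1,y_2,y_3$ be the equivariant Chern
roots of $TV|_Q$. Thus $y_n$ is the sum of $i\alpha_n$ and a Chern root of the
$e^{i\alpha_n}$-eigenbundle of $\gamma^j$, and we take $y_3=c_1(TQ)$ if $Q$ is
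a curve. The canonical bundle is equivariantly trivial, so we can arrange that
$y_1+y_2+y_3=0$. Since $\hat A(TQ)=1$, the contributions of all components to
the equivariant index formula add up to
\[
  I_j=\sum_Q\int_Q\frac{\ch_{\gamma^j}(F)}
  {\prod_{n=1}^{\codim_\C Q}2\sinh\frac{y_n}2}\;,\qquad
  \ch_{\gamma^j}(\C)=1\;,\quad
  \ch_{\gamma^j}(S)=8\prod_{n=1}^3\cosh\frac{y_n}2\;.
\]

\begin{lem}\label{lem:fix}
We have
$\displaystyle-\frac ik\sum_{j=1}^{k-1}\bigl(3I_j^B-24I_j^D\bigr)
\cot\frac{\pi j}k=D_\gamma(V)$.
\end{lem}

\begin{proof}
The integrand of $3I_j^B-24I_j^D$ has numerator
$24\bigl(\prod_n\cosh\frac{y_n}2-1\bigr)$. At an isolated fixpoint, the
denominator is $-8i\prod_n\sin\frac{\alpha_n}2$, and we obtain the
corresponding term of~\eqref{eq:Dgamma}. On a curve $y_3^2=0$, so
\[
  1=\cosh\frac{y_3}2=\cosh\frac{y_1+y_2}2
  =\cosh\frac{y_1}2\cosh\frac{y_2}2+\sinh\frac{y_1}2\sinh\frac{y_2}2\;.
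\]
Hence the integrand is the constant $-6$, which has no component of degree $2$.
\end{proof}

\subsection{The heat trace}
Rotations of the exterior circle commute with $\cD$ and $\cK$, and they fix
$\ker\cK$ because $\cK^2=K^2-\del_v^2$. So the boundary value problem splits
into its part on the sections that are independent of $v$ and its part $P$ on
their orthogonal complement. We call the elements of this complement the
\emph{non-constant modes}. On them, $\cK$ is invertible.

\begin{lem}\label{lem:zero}
We have $\eta(\cD;L_\cD)=\eta(P)$.
\end{lem}

\begin{proof}
On sections independent of $v$, the unitary operator $c_v$ anticommutes with
$\cD=D_V$ and commutes with $\cK=K$. It clearly preserves $L_D$. On forms on
$X$, it acts as $\pm dv\wedge{}\pm\del_v\lrcorner$, with signs depending on the
degree. Both summands take closed rotation invariant forms on $W_\ell$ to
closed forms and commute with restriction to $X$, so they preserve the graded
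space $L_B$. Thus $c_v$ preserves the boundary condition, and this part of the
spectrum is symmetric.
\end{proof}

We compare $P$ with operators on manifolds without boundary. Let $\tilde D$ be
the twisted Dirac operator on the double $\tilde V$ of $V_\ell$, including $Z$
extended by zero. Let $\tilde P$ be $\tilde D-i\beta\del_v$, acting on the
non-constant modes over $(\tilde V\times S^1_\xi)/\Gamma$. Let
$D_0=c_x(\del_x-K)$ on $\R\times Y$.

Let $\chi=\chi(x)$ be a translate of a fixed smooth function, with $\chi=1$ for
$x\le\frac32\ell-1$ and $\chi=0$ for $x\ge\frac32\ell+1$. We extend it by zero
to the double. In the following, $\ell>8$ is large, and the constants $c,C>0$,
as well as those implied by $O$, are independent of $\ell$ and $t$. The next
two lemmas are proved in Section~\ref{sec:proofs}.

\begin{lem}\label{lem:bounds}
All eigenvalues of $P$ satisfy $|\lambda|\ge2\pi/\xi$. For
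$T\in\{P,\tilde P,\tilde D\}$, we have $\tr(1+T^2)^{-4}\le C\ell$.
\end{lem}

\begin{lem}\label{lem:local}
For each $t>0$, the function $f(\lambda)=\lambda e^{-t\lambda^2}$ is a sum
$f^\flat+f^\sharp$ of Schwartz functions such that
\begin{enumerate}
\item\label{it:tail}
  $(1+\lambda^2)^4\,|f^\sharp(\lambda)|\le Ce^{-c\ell^2/t}$ for all
  $\lambda\in\R$;
\item\label{it:interior}
  $f^\flat(P)\chi=f^\flat(\tilde P)\chi$, and the kernels of
  $f^\flat(\tilde D)$ and $f^\flat(D_0)$ agree on $\supp\chi'\times\supp\chi'$;
\item\label{it:boundary}
  $\tr\bigl(f^\flat(P)(1-\chi)\bigr)=0$.
\end{enumerate}
\end{lem}

\begin{prop}\label{prop:main}
For $\cD=B$ and for $\cD=D$,
\begin{equation}\label{eq:main}
  \lim_{\ell\to\infty}\eta(\cD;L_\cD)
  =\frac1k\sum_{j=1}^{k-1}\int_0^\infty
  \Bigl(I_j-\frac\iota2\,\eta_{\zeta,\eps j}(t)\Bigr)\,
  \theta_{\xi,j}(t)\,\frac{dt}{\sqrt{\pi t}}\;.
\end{equation}
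\end{prop}

\begin{proof}
Write $\approx$ for equality up to $O(\ell e^{-c\ell^2/t})$. By
Lemmas~\ref{lem:bounds} and~\ref{lem:local}\,\ref{it:tail}, we have
$f^\sharp(T)\approx0$ in trace norm for $T\in\{P,\tilde P,\tilde D\}$. The
kernel of $f^\sharp(D_0)$ is $\approx0$ pointwise, by the elliptic estimate and
the Sobolev embedding $H^4\subset C^0$ on the fixed $6$-dimensional cylinder.

\emph{Separating the exterior circle.}
Lemma~\ref{lem:local} gives $\tr f(P)\approx\tr(f(\tilde P)\chi)$. On
$\tilde V\times S^1_\xi$,
\[
  f(\tilde D-i\beta\del_v)
  =(\tilde D-i\beta\del_v)\,e^{-t\tilde D^2}e^{t\del_v^2}\;.
\]
We multiply by $\chi$ and by the projection $\frac1k\sum_j\gamma^j$ onto the
invariant sections, and take the trace. The term containing the factor
$\tilde D$ exchanges $E^+$ and $E^-$, so it drops out. As $\theta_{\xi,0}=0$,
we get
\begin{equation}\label{eq:separate}
  \tr f(P)\approx\frac1k\sum_{j=1}^{k-1}\theta_{\xi,j}(t)\,U_j(t)\;,\qquad
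  U_j(t)=\str\bigl(\gamma^j\chi e^{-t\tilde D^2}\bigr)\;,
\end{equation}
where $\str=\tr(\beta\,\cdot\,)$.

\emph{Separating the interior circle.}
The local equivariant index theorem \cite[Theorems~6.11 and~6.16]{BGV} says
that, as $t\to0$, the pointwise supertrace of $\gamma^je^{-t\tilde D^2}$
converges as a distribution to the equivariant index density on the fixpoint
set. The limit depends only on the operator near that set, where $Z=0$. Since
$\chi=1$ near the fixpoints in $V_\ell$ and $\chi=0$ near their mirror images,
$U_j(t)\to I_j$ as $t\to0$.

The supertrace of the supercommutator of $\tilde D$ with
$\gamma^j\chi f(\tilde D)$ vanishes, and $\tilde D\chi=\chi\tilde D+c_x\chi'$.
Together with Lemma~\ref{lem:local}\,\ref{it:interior}, this gives
\[
  U_j'(t)=-\str\bigl(\gamma^j\chi\tilde Df(\tilde D)\bigr)
  =\tfrac12\str\bigl(\gamma^j\chi'c_xf(\tilde D)\bigr)
  \approx\tfrac12\str\bigl(\gamma^j\chi'c_xf(D_0)\bigr)\;,
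\]
where the last term means the integral of the pointwise supertrace of the
kernel. Now $c_xf(D_0)=(K-\del_x)e^{t\del_x^2}e^{-tK^2}$. On the diagonal of
$\R\times\R$, the kernel of $e^{t\del_x^2}$ is $(4\pi t)^{-1/2}$ and that of
$\del_xe^{t\del_x^2}$ is zero. Also $\int\chi'\,dx=-1$, and $c_x$ conjugates
$K|_{E^-}$ to $-K^+$. Therefore
\[
  U_j'(t)\approx-\frac{\tr\bigl(\gamma^jf(K^+)\bigr)}{\sqrt{4\pi t}}
  =-\frac\iota2\,\frac{\theta_{\zeta,\eps j}(t)}{\sqrt{\pi t}}\;.
\]
In the last step we separated variables in~\eqref{eq:K} as above and used the
McKean-Singer formula $\tr(\beta_\Sigma e^{-tD_\Sigma^2})=\iota$. Integration
yields
\begin{equation}\label{eq:U}
  U_j(t)=I_j-\frac\iota2\,\eta_{\zeta,\eps j}(t)
  +O\bigl(t\ell e^{-c\ell^2/t}\bigr)\;.
\end{equation}

\emph{Integrating over $t$.}
Since $t\,\theta_{\xi,j}(t)$ is bounded, \eqref{eq:separate} and~\eqref{eq:U}
give
\begin{equation}\label{eq:trace}
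  \tr f(P)\approx\frac1k\sum_{j=1}^{k-1}
  \Bigl(I_j-\frac\iota2\,\eta_{\zeta,\eps j}(t)\Bigr)\theta_{\xi,j}(t)\;.
\end{equation}
In particular, for fixed $\ell$, the trace is exponentially small as $t\to0$.
The Mellin transform therefore gives
$\eta(P)=\int_0^\infty\tr f(P)\,dt/\sqrt{\pi t}$ without regularisation. Over
$0<t\le\ell$, the error in~\eqref{eq:trace} contributes
$O(\ell^{3/2}e^{-c\ell})$ to this integral. By Lemma~\ref{lem:bounds},
\[
  \int_\ell^\infty|\tr f(P)|\,\frac{dt}{\sqrt{\pi t}}
  \le\sum_{\lambda\in\operatorname{spec}P}e^{-\ell\lambda^2}
  \le C\ell\sup_{|\lambda|\ge2\pi/\xi}(1+\lambda^2)^4e^{-\ell\lambda^2}
  \longrightarrow0\;.
\]
The right hand side of~\eqref{eq:trace} is independent of $\ell$ and decays
exponentially as $t\to\infty$. With Lemma~\ref{lem:zero}, this
proves~\eqref{eq:main}.
\end{proof}

\subsection{The Dedekind eta function}
It remains to evaluate the integral in~\eqref{eq:main}.

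\begin{prop}\label{prop:eval}
Let $\tau=(i\kappa^{-1}-\eps^*)/k$. For $\cD=B$ and for $\cD=D$,
\[
  \lim_{\ell\to\infty}\eta(\cD;L_\cD)
  =-\frac ik\sum_{j=1}^{k-1}I_j\cot\frac{\pi j}k
  +\iota\Bigl(\frac2\pi\Im\logeta(\tau)+\frac{\eps^*}{6k}\Bigr)\;.
\]
\end{prop}

\begin{proof}
The terms containing $I_j$ are given by~\eqref{eq:etacircle}. In the others,
insert the series~\eqref{eq:etacircle} for $\eta_{\zeta,\eps j}$ and the first
series in~\eqref{eq:theta} for $\theta_{\xi,j}$. We use
\[
  \int_0^\infty m\,e^{-tm^2-z^2/4t}\,\frac{dt}{\sqrt{\pi t}}
  =\sign(m)\,e^{-|mz|}\qquad\text{with}\qquad
  m=\frac{2\pi n}\xi\;,\quad z=\frac{b\zeta}k\;.
\]
The condition $b\equiv\eps j$ means $j\equiv\eps^*b\pmod k$. So the coefficient
of $\iota$ in~\eqref{eq:main} is
\[
  \frac i{2\pi}\sum_{n\ne0}\ \sum_{k\nmid b}\frac{\sign n}b\,
  e^{-2\pi i\eps^*nb/k}\,e^{-2\pi|nb|/k\kappa}\;.
\]
This series converges absolutely, which justifies the termwise integration. We
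may add the terms with $k\mid b$ and $b\ne0$, because they cancel under
$n\mapsto-n$. Collecting the four choices of signs of $n$ and $b$, we obtain
\[
  -\frac2\pi\Im\sum_{n,b\ge1}\frac{e^{2\pi inb\tau}}b
  =\frac2\pi\Im\Bigl(\logeta(\tau)-\frac{\pi i\tau}{12}\Bigr)
  =\frac2\pi\Im\logeta(\tau)+\frac{\eps^*}{6k}\;.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:A}]
Insert Proposition~\ref{prop:eval} into~\eqref{eq:nuhalf}. Lemma~\ref{lem:fix}
and~\eqref{eq:iota} turn the result into~\eqref{eq:A2}, and~\eqref{eq:A1} is
Theorem~\ref{thm:gluing}.
\end{proof}

\section{Torus matchings and Dedekind sums}\label{sec:torus}

The points $-\bar\tau_+$ and $\tau_-$ describe the same torus in two bases. We
compare the values of $\logeta$ at these points as in~\cite[\S7.3]{GNZ}, in a
way that needs no assumption on $r_\pm$. Dedekind's transformation law
\cite[Chapter~3]{Ap} states that for
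$\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)\in SL(2,\Z)$ with
$c>0$,
\begin{equation}\label{eq:dedekind}
  \logeta\Bigl(\frac{az+b}{cz+d}\Bigr)=\logeta(z)+\frac12\Log\frac{cz+d}i
  +\pi i\Bigl(\frac{a+d}{12c}-s(d,c)\Bigr)\;.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Thm:B}]
For either sign, the lattice $\Lambda$ of the common torus has the basis
$\mu_\pm$, $w_\pm$, where $w_\pm=(\lambda_\pm+\eps_\pm^*\mu_\pm)/k_\pm$. The
pairs $(\mu_\pm,\lambda_\pm)$ are oppositely oriented and span sublattices of
index $k_\pm$, so the gluing matrix has determinant $-k_+k_-$. Inverting
\eqref{eq:matrix} gives $k_-\mu_+=r_-\mu_-+q\lambda_-$. With
$A_\pm=(r_\pm-\eps_\pm^*q)/k_\pm$ and $b=(A_+A_--1)/q$, it follows that
\[
  \mu_-=qw_++A_+\mu_+\;,\qquad \mu_+=qw_-+A_-\mu_-\;,\qquad
  -w_-=A_-w_++b\mu_+\;.
\]
Hence $A=A_+$, $A_-$ and $b$ are integers. Changing $\eps_+^*$ by $k_+$ changes
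$A$ by $-q$.

Identify the plane with $\C$ so that $\del_{v_+}=1$ and $\del_{u_+}=i$.
By~\eqref{eq:angle}, $\del_{v_-}=e^{i\thet}$ and $\del_{u_-}=-ie^{i\thet}$.
Then
\[
  z:=\frac{w_+}{\mu_+}=-\bar\tau_+\;,\qquad
  \frac{A_-z+b}{qz+A_+}=-\frac{w_-}{\mu_-}=\tau_-\;,\qquad
  \arg(qz+A_+)=\arg\frac{\mu_-}{\mu_+}=\thet\;.
\]
Since $\logeta(-\bar\tau)=\overline{\logeta(\tau)}$, the imaginary part
of~\eqref{eq:dedekind} reads
\[
  \Im\logeta(\tau_+)+\Im\logeta(\tau_-)
  =-\frac\rho4+\pi\Bigl(\frac{A_++A_-}{12q}-s(A,q)\Bigr)\;.
\]
Substitute this into Theorem~\ref{Thm:A}. The multiples of $\rho$ cancel, and
$\frac{A_\pm}q+\frac{\eps_\pm^*}{k_\pm}=\frac{r_\pm}{k_\pm q}$ gives the stated
formula.
\end{proof}

\begin{ex}
The running example of~\cite{GNZ} has $k_+=3$, $k_-=5$, $\eps_\pm=\pm1$,
$m_\rho=-1$ and gluing matrix
$\bigl(\begin{smallmatrix}1&1\\10&-5\end{smallmatrix}\bigr)$. The only isolated
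fixpoint lies in $V_-$, and $\gamma_-$ acts there with angles
$-\frac{2\pi}5(1,1,-2)$. Thus
$D_{\gamma_-}(V_-)=-\frac35\sum_{j=1}^4\bigl(\frac32\sin^{-2}\frac{\pi j}5-1\bigr)
=-\frac{24}5$. As $A=-3$ and $s(-3,10)=0$, we recover the value
$\bar\nu(M)=-\frac{24}5-3-24\bigl(\frac1{10}+\frac1{30}\bigr)=-11$ found there.
\end{ex}

\section{Proofs of the two analytic lemmas}\label{sec:proofs}

\subsection{Uniform spectral bounds}
We use the observation from~\cite{APS} that a section satisfying the boundary
condition has a decaying harmonic extension to the infinite cylinder.

\begin{proof}[Proof of Lemma~\ref{lem:bounds}]
Let $\phi$ be in the domain of $P$. Then $\phi|_X\in H^{1/2}$ lies in the
negative spectral subspace of $\cK$. Extend $\phi$ by
$e^{(x-2\ell)\cK}(\phi|_X)$ for $x\ge2\ell$. The result $\hat\phi$ is an
$H^1$-section on the complete manifold $((V,g_\ell)\times S^1_\xi)/\Gamma$. It
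is a non-constant mode, and $\cD\hat\phi=0$ for $x>2\ell$
by~\eqref{eq:collar}. We can now integrate by parts without boundary terms, and
$\cD^2=D_V^2-\del_v^2$ gives
\[
  \|P\phi\|^2=\|\cD\hat\phi\|^2=\|D_V\hat\phi\|^2+\|\del_v\hat\phi\|^2
  \ge(2\pi/\xi)^2\|\hat\phi\|^2\ge(2\pi/\xi)^2\|\phi\|^2\;.
\]
This is the first claim.

The curvature and $Z$ are bounded uniformly in $\ell$. Hence the Weitzenb\"ock
formula gives
$\|\nabla\hat\phi\|\le C(\|\cD\hat\phi\|+\|\hat\phi\|)\le C'\|P\phi\|$. It also
applies directly on the doubles. So for each of the three operators $T$ and all
$\phi$ in its domain,
\[
  \|\phi\|^2+\|\nabla\phi\|^2\le C\bigl(\|\phi\|^2+\|T\phi\|^2\bigr)\;.
\]
Cut the underlying manifold along level sets of $x$ into $O(\ell)$ pieces, each
uniformly comparable to a fixed compact core or to a cylinder of length one.
Let $\Delta$ be the connection Laplacian on their disjoint union, with Neumann
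boundary conditions. By the min-max principle, the $n$-th eigenvalue of
$1+\Delta$ is at most $C$ times that of $1+T^2$. Each piece has dimension at
most $7$, so it contributes a bounded amount to $\tr(1+\Delta)^{-4}$. This
proves the second claim.
\end{proof}

\subsection{Localisation}
We split $f$ by cutting off its Fourier transform, as in~\cite{CGT}.

\begin{proof}[Proof of Lemma~\ref{lem:local}]
We have $f(\lambda)=\int_\R\hat f(\sigma)e^{i\sigma\lambda}\,d\sigma$ with
$\hat f(\sigma)=-\frac{i\sigma}{4\sqrt\pi\,t^{3/2}}e^{-\sigma^2/4t}$. Fix an
even smooth function $h$ that equals $1$ on $[-\frac18,\frac18]$ and is
supported in $[-\frac14,\frac14]$. Put
\[
  f^\flat(\lambda)=\int_\R h(\sigma/\ell)\hat f(\sigma)\,e^{i\sigma\lambda}\,d\sigma
  \;,\qquad f^\sharp=f-f^\flat\;.
\]
Both functions are odd. For $|\sigma|\ge1$ we have
$t^{-1/2}\le|\sigma|/\sqrt t$, so the derivatives of $\hat f$ up to order $8$
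are bounded there by $Ct^{-1/2}e^{-\sigma^2/8t}$. The integral of this bound
over $|\sigma|\ge\ell/8$ is $O(e^{-c\ell^2/t})$. Integration by parts
gives~\ref{it:tail}.

Let $T\in\{P,\tilde P,\tilde D,D_0\}$. Although the boundary condition is not
local, $e^{i\sigma T}$ propagates supports with speed at most one in the
$x$-direction of the product region. Indeed, let $w$ be a bounded smooth real
function of $x$ with $|w'|\le1$ that is locally constant off that region, and
let $R>0$. Then $e^{Rw}$ is constant on $X$, so it preserves the domain of $T$.
The formula $[T,e^{2Rw}]=2Rw'c_xe^{2Rw}$ gives
\[
  \Bigl|\frac d{d\sigma}\bigl\|e^{Rw}e^{i\sigma T}\phi\bigr\|^2\Bigr|
  \le2R\,\bigl\|e^{Rw}e^{i\sigma T}\phi\bigr\|^2\;.
\]
If $\phi$ is supported in $\{w\le0\}$, then letting $R\to\infty$ shows that
$e^{i\sigma T}\phi$ is supported in $\{w\le|\sigma|\}$.

Now let $|\sigma|\le\ell/4$. A wave starting in $\supp\chi$ has not reached $X$
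at time $\sigma$, and a wave starting in $\supp\chi'$ is still in the interior
of the collar. Uniqueness for the wave equation gives~\ref{it:interior}.

Finally, let $J$ be the operator on non-constant modes that acts as
$\sign(\cK)$ on each cross-section of the collar and as zero elsewhere. Then
$J^2$ is multiplication by the indicator function of the collar, and $J$
commutes with $\chi$. On sections supported in $\{x>\ell\}$, it preserves the
domain of $P$ and anticommutes with $P$, by~\eqref{eq:collar}. Waves starting
in $\supp(1-\chi)$ stay in $\{x>\ell\}$ for $|\sigma|\le\ell/4$, so uniqueness
gives
\[
  Je^{i\sigma P}(1-\chi)J=e^{-i\sigma P}(1-\chi)\;.
\]
Because $f^\flat$ is odd, $Jf^\flat(P)(1-\chi)J=-f^\flat(P)(1-\chi)$. Taking
traces and using $(1-\chi)J^2=1-\chi$, we obtain~\ref{it:boundary}.
\end{proof}

\end{document}
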